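\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title{The Limiting Distribution of the Number of Parts of a Random Plane Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be the number of parts (positive entries) of a uniformly random plane partition of $n$. We prove that $(N-c_0n^{2/3}+c_1n^{4/9})/(c_2n^{7/18})$ is asymptotically standard normal, together with the corresponding local limit theorem. This gives an asymptotic formula for the number of plane partitions of $n$ with exactly $m$ parts, for $m$ in the typical range. The constant $c_1$ involves the mean of the Tracy--Widom law, and $c_2$ the integrated covariance of the Airy process. We also show that the multiplicities of the parts $1,2,3,\ldots$ have order $n^{4/9}$ and are jointly asymptotically normal. These results are the counterparts for plane partitions of theorems of Erd\H os--Lehner and Fristedt.
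\end{abstract}

\section{Introduction}

The number of parts of a linear partition is marked by the variable $u$ in Euler's product $\prod_{j\ge1}(1-uq^j)^{-1}$, and its distribution is well understood. Erd\H os and Lehner \cite{EL} proved that for a random partition of $n$ it obeys an extreme value law on the scale $n^{1/2}$. Auluck, Chowla and Gupta \cite{ACG} obtained the local form of this result, and Haselgrove and Temperley \cite{HT} extended it to a class of products $\prod_j(1-uq^j)^{-a_j}$. Fristedt \cite{Fr} later showed that the multiplicities of the small parts, divided by $n^{1/2}$, converge to independent exponential variables.

We consider the same questions in two dimensions. A plane partition of $n$ is an array $\omega=(\omega_{i,j})_{i,j\ge1}$ of non-negative integers, weakly decreasing along rows and columns, whose sum $|\omega|$ equals $n$. Its positive entries are its \emph{parts}, and $\sum_i\omega_{i,i}$ is its \emph{trace}. For example,
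\[
\begin{matrix}4&2&2\\3&1\\1\end{matrix}
\]
is a plane partition of $13$ with six parts and trace five. Let $Q(n)$ count the plane partitions of $n$, and let $Q(n,m)$ count those with exactly $m$ parts. MacMahon's formula is
\[
M(q)=\sum_{n\ge0}Q(n)q^n=\prod_{j\ge1}(1-q^j)^{-j},
\]
and the asymptotic form of $Q(n)$ is due to Wright \cite{Wr}.

The natural bivariate product $\prod_j(1-uq^j)^{-j}$ does not generate the numbers $Q(n,m)$: by a theorem of Stanley \cite{St}, its variable $u$ marks the trace. Kamenov and Mutafchiev \cite{KM}, motivated by \cite{EL} and \cite{HT}, used this product to prove that the trace is asymptotically normal, with centering $\zeta(2)[n/2\zeta(3)]^{2/3}$ and fluctuations of order $n^{1/3}\log^{1/2}n$. Limit laws are also known for the dimensions of a random plane partition and for its largest parts \cite{Pi,Mu1,Mu2}. For the number of parts we know of neither a product formula nor a limit law.

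The answer involves the Airy line ensemble $\A_1(u)>\A_2(u)>\cdots$, $u\in\mathbb R$ (see \cite{PS,CH}). This is the stationary family of continuous random curves whose values at finitely many times form a determinantal point process with kernel
\begin{equation}\label{airy}
K_{\Ai}(u,\xi;u',\xi')=
\begin{cases}
\int_0^\infty e^{-w(u-u')}\Ai(\xi+w)\Ai(\xi'+w)\,dw,&u\ge u',\\[3pt]
-\int_{-\infty}^0e^{-w(u-u')}\Ai(\xi+w)\Ai(\xi'+w)\,dw,&u<u'.
\end{cases}
\end{equation}
We put
\[
\alpha_r=E\A_r(0),\qquad \gamma_{rs}(u)=\Cov(\A_r(0),\A_s(u)),\qquad
D_{rs}=\int_{-\infty}^\infty\gamma_{rs}(u)\,du .
\]
Thus $\alpha_1=-1.77108\ldots$ is the mean of the GUE Tracy--Widom law \cite{TW}. Lemma \ref{sums} shows that these integrals converge and that the matrix $(D_{rs})$ is positive definite. For $0<x\le\infty$ we also put
\[
\beta(x)=-2\int_0^x\log(1-e^{-w/2})\,dw,\qquad
\kappa(x)=\int_0^x\Big(2\sinh\frac w4\Big)^{-2/3}dw .
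\]
The substitution $a=e^{-w/2}$ gives $\beta(\infty)=4\zeta(2)$ and $\kappa:=\kappa(\infty)=2\Gamma(1/3)^2/\Gamma(2/3)$. Our main result is a local limit theorem.

\begin{theorem}\label{main}
As $n\to\infty$, uniformly in $m$,
\[
\frac{Q(n,m)}{Q(n)}=\frac1{\sqrt{2\pi}\,c_2n^{7/18}}
\left[\exp\left\{-\frac{(m-c_0n^{2/3}+c_1n^{4/9})^2}{2c_2^2n^{7/9}}\right\}+o(1)\right],
\]
where
\[
c_0=\frac{4\zeta(2)}{[2\zeta(3)]^{2/3}}=3.666\ldots,\qquad
c_1=\frac{|\alpha_1|\kappa}{[2\zeta(3)]^{4/9}}=12.71\ldots,\qquad
c_2=\frac{\sqrt{2\kappa D_{11}}}{[2\zeta(3)]^{7/18}}>0 .
\]
\end{theorem}

The second theorem takes the sizes and positions of the parts into account. Let $\mathbb P_n$ be the uniform measure on the plane partitions of $n$, with expectation $\mathbb E_n$, and set
\begin{equation}\label{Ln}
L=[n/2\zeta(3)]^{1/3}.
\end{equation}
Let $N_r(x)$ be the number of parts of size at least $r$ in the rows $i\le xL$. In particular, $N_1(\infty)$ is the number of parts.

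\begin{theorem}\label{joint}
Under $\mathbb P_n$ the variables
\[
\frac{N_r(x)-\beta(x)L^2-\alpha_r\kappa(x)L^{4/3}}{L^{7/6}},\qquad r\ge1,\quad 0<x\le\infty,
\]
converge, in the sense of finite-dimensional distributions, to a centered Gaussian family $B_r(x)$ with
\[
\Cov(B_r(x),B_s(x'))=2D_{rs}\,\kappa(\min(x,x')).
\]
The expectation of each of these variables tends to zero.
\end{theorem}

The multiplicity of the part $r$ is $N_r(\infty)-N_{r+1}(\infty)$. It is therefore concentrated around $(\alpha_r-\alpha_{r+1})\kappa[n/2\zeta(3)]^{4/9}$, and finitely many multiplicities have a non-degenerate joint normal limit on the scale $n^{7/18}$. In the linear case, by contrast, they are not concentrated.

The closest earlier results concern the geometry of $\omega$. The limit shape found by Cerf and Kenyon \cite{CK} and by Okounkov and Reshetikhin \cite{OR} predicts the leading term $c_0n^{2/3}$. For the measure proportional to $q^{|\omega|}$, where the size is random, Ferrari and Spohn \cite{FS} proved that near a fixed point the border of the region occupied by the parts converges to $\A_1$. It fluctuates by about $L^{1/3}$ over distances of about $L^{2/3}$. This suggests our exponents: there should be about $L^{1/3}$ nearly independent stretches of border, each changing the enclosed area by an amount of order $L$. For the limiting process $\A_1$ itself, Pu \cite{Pu} proved a central limit theorem for time averages, using Newman's theorem on associated variables \cite{Ne} and Widom's covariance estimate \cite{Wi}.

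We also use association, together with the determinantal formula of \cite{OR}. Three further steps are needed. First, we estimate means and covariances before passing to the limit, uniformly along the border, and precisely enough to separate the bias $L^{4/3}$ from the fluctuation $L^{7/6}$. Second, we condition on $|\omega|=n$, as Fristedt did for linear partitions; here the required bound comes from the Cauchy identity for Schur functions. Third, we rearrange a single row to control the characteristic function at high frequencies. This gives the local theorem.

Section 2 collects the estimates for the measure proportional to $q^{|\omega|}$. Theorems \ref{main} and \ref{joint} are proved in Section 3, which ends with a version of the Ferrari--Spohn theorem for fixed $n$.

\section{Preliminary Asymptotics}

In this section $t\to0^+$, $L=1/t$ and $q=e^{-t}$. Probabilities, expectations and norms $\|\cdot\|_p$ refer to the measure $P_t(\omega)=q^{|\omega|}/M(q)$ on all plane partitions. The positive constants $C,c$ may depend on fixed parameters, such as a row index $r$, but not on $t$ or on the diagonal indices $k,l$ introduced below. A quantity is \emph{negligible} if it is $O(L^{-A})$ for every $A$.

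Meinardus' formula \cite{Me} (see also \cite[Section 2]{KM}) states that
\[
\log M(e^{-w})=\zeta(3)w^{-2}+\tfrac1{12}\log w+\zeta'(-1)+o(1),\qquad w\to0,\quad|\arg w|\le\pi/4 .
\]
Put $W=t^2(|\omega|-2\zeta(3)L^3)$. Taking $w=t-zt^2$, we obtain
\begin{equation}\label{W}
Ee^{zW}\to e^{3\zeta(3)z^2}\qquad(z\in\mathbb C).
\end{equation}
By MacMahon's formula for plane partitions with bounded entries, $P(\omega_{1,1}\le y)=\prod_{i,j\ge1}(1-q^{y+i+j-1})$ for integers $y\ge0$. Hence $P(\omega_{1,1}>y)\le q^y/(1-q)^2$, and
\begin{equation}\label{top}
\|\omega_{1,1}\|_4=O(L\log L).
\end{equation}
By symmetry the length of the first row has the same law as $\omega_{1,1}$.

We order plane partitions entrywise. Those contained in a finite box form a distributive lattice on which $|\omega|$ is modular. Applying the FKG inequality \cite{FKG} and letting the box grow, we see that increasing square integrable functions of $\omega$ have non-negative covariance. The first two parts of the following lemma are Newman's argument \cite{Ne}.

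\begin{lemma}\label{assoc}
Let all functions below be real and square integrable.

(i) If $F\pm f$ and $G\pm g$ are increasing, then $|\Cov(f,g)|\le\Cov(F,G)$.

(ii) Let $X,Y$ be finite linear combinations of increasing functions, and let $X^*,Y^*$ be obtained by replacing the coefficients by their absolute values. Then
\[
|Ee^{i(X+Y)}-Ee^{iX}Ee^{iY}|\le4\Cov(X^*,Y^*).
\]

(iii) If $X$ is increasing and $0<z\le1$, then
\[
0\le\Cov(X,W)\le Cz^{-1}(E_{t-zt^2}X-E_tX)+Cz\sqrt{\Var X}.
\]
\end{lemma}

\begin{proof}
For (i), add the inequalities $\Cov(F+f,G+g)\ge0$ and $\Cov(F-f,G-g)\ge0$, and repeat with $-g$ in place of $g$. Part (ii) follows because $X^*\pm\cos X$ and $X^*\pm\sin X$ are increasing, and likewise for $Y$. For (iii), we have
\[
\Cov(X,e^{zW})=(E_{t-zt^2}X-E_tX)\,Ee^{zW},\qquad |e^{zW}-1-zW|\le z^2e^{|W|},
\]
and $\|e^{|W|}\|_2\le C$ by (\ref{W}).
\end{proof}

For $k\ge0$ let $\lambda^{(k)}_r=\omega_{r,r+k}$, so that $\lambda^{(k)}$ is the linear partition on the $k$th diagonal. Okounkov and Reshetikhin \cite{OR} proved that the points $(k,\lambda_r^{(k)}-r)$, $k\ge0$, $r\ge1$, form a determinantal process with kernel
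\[
\frac1{(2\pi i)^2}\oint\!\!\oint\frac{F_k(z)}{F_l(w)}\,\frac{w^{y'}}{z^{y+1}}\,\frac{dz\,dw}{z-w},
\qquad F_k(z)=\prod_{j\ge0}\frac{1-q^{j+1/2}/z}{1-q^{k+j+1/2}z},
\]
between $(k,y)$ and $(l,y')$. The contours are circles close to the unit circle, with $|z|>|w|$ if $k\ge l$ and $|z|<|w|$ if $k<l$. Put $a_k=e^{-tk/2}$ and
\[
\Phi_k(z)=F_k(z/a_k)=\prod_{j\ge0}\frac{1-a_kq^{j+1/2}/z}{1-a_kq^{j+1/2}z}=\sum_{y\in\mathbb Z}g_k(y)z^y .
\]
We expand $1/(z-w)$ and use $1/\Phi_l(z)=\Phi_l(1/z)$. After dropping the factor $a_k^ya_l^{-y'}$, which cancels in determinants, the kernel becomes
\begin{equation}\label{kernel}
K(k,y;l,y')=
\begin{cases}
\sum_{j\ge1}e^{-tj(k-l)/2}g_k(y+j)g_l(y'+j),&k\ge l,\\[3pt]
-\sum_{j\le0}e^{-tj(k-l)/2}g_k(y+j)g_l(y'+j),&k<l.
\end{cases}
\end{equation}

For real $k>0$ define
\[
\mu_k=-2L\log(1-a_k),\quad
\sigma_k=\frac{(La_k)^{1/3}}{(1-a_k)^{2/3}},\quad
\ell_k=\frac{2L}{\sigma_k},\quad
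\eps_k=[La_k(1-a_k)]^{-1/3}.
\]
The first three quantities will be the location, the scale and the correlation length of $\lambda_r^{(k)}$. We work on the integer interval
\[
I=\{k:\ L^{-9/10}\le a_k\le1-L^{-9/10}\}.
\]
We have $\min I=O(L^{1/10})$ and $\max I=O(L\log L)$. For $k\in I$ and small $t$,
\begin{equation}\label{scales}
\eps_k=\frac1{\sigma_k(1-a_k)}\le2L^{-1/30},\qquad
\frac{La_k}{\sigma_k}=\eps_k^{-2},\qquad 1\le\sigma_k\le L .
\end{equation}
Differentiation gives $d\ell_k/dk=(1+a_k)\eps_k/3$. Consequently, uniformly for $k\le k'\le l$ in $I$,
\begin{equation}\label{slow}
l-k\le L^{1/50}(\ell_k+\ell_l)\quad\Longrightarrow\quad \ell_{k'}\sim\ell_k,\quad\sigma_{k'}\sim\sigma_k .
\end{equation}

The next lemma is the only saddle point estimate that we need. Recall that $\Ai(\xi)$ and $\Ai'(\xi)$ are $O(e^{-b\xi})$ on the real line for every fixed $b>0$.

\begin{lemma}\label{coeff}
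Fix $b>0$. For small $t$, all $k\in I$ and all $y\in\mathbb Z$,
\[
|\sigma_kg_k(y)-\Ai(\xi)|\le C\eps_k^2e^{-b\xi},\qquad \xi=(y-\mu_k)/\sigma_k .
\]
In particular, $|g_k(y)|\le C\sigma_k^{-1}e^{-b\xi}$.
\end{lemma}

\begin{proof}
We omit the index $k$. Put $\Psi(z)=\Phi(e^{z/\sigma})e^{-\mu z/\sigma}$. With $z=b+iv$,
\begin{equation}\label{twoint}
\sigma g(y)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\Psi(z)e^{-\xi z}dv,\qquad
\Ai(\xi)=\frac1{2\pi}\int_{-\infty}^\infty e^{z^3/3}e^{-\xi z}dv .
\end{equation}
For $|\Re w|<-\log a$, expansion of the logarithms gives
\begin{equation}\label{logphi}
\log\Phi(e^w)=\sum_{j\ge1}\frac{a^j\sinh(jw)}{j\sinh(jt/2)} .
\end{equation}
If $|w|\le(1-a)/2$, then $ae^{|w|}\le\min(2a,\sqrt a)$, and so $\sum_jj^p(ae^{|w|})^j=O(a(1-a)^{-p-1})$ for $p=1,3$. Using $0\le1/x-1/\sinh x\le x/6$ for $x>0$, and Taylor's formula for $\sinh(jw)$, we get
\[
\log\Phi(e^w)=\mu w+\frac{\sigma^3w^3}3+O\left(\frac{La|w|^5}{(1-a)^4}+\frac{ta|w|}{(1-a)^2}\right).
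\]
Thus $\log\Psi(z)=z^3/3+O(\eps^2(1+|z|)^5)$ for $|z|\le1/(2\eps)$. It follows that
\begin{equation}\label{central}
|\Psi(z)-e^{z^3/3}|\le C\eps^2(1+|v|)^5e^{-bv^2}\qquad(z=b+iv,\ |v|\le\eps^{-2/5}).
\end{equation}

For the other values of $v$, apply $x\le\sinh x\le xe^x$ in (\ref{logphi}). With $\tilde a=ae^{-t/2}$ this gives
\[
\log\frac{\Psi(b)}{|\Psi(b+iv)|}\ge\frac{2bL}\sigma\sum_{j\ge1}\frac{\tilde a^j}j\Big(1-\cos\frac{jv}\sigma\Big)
=\frac{bL}\sigma\log\left(1+\frac{4\tilde a\sin^2(v/2\sigma)}{(1-\tilde a)^2}\right).
\]
Here $\tilde a\sim a$ and $1-\tilde a\sim1-a$. By (\ref{scales}) and Bernoulli's inequality, for $|v|\le\pi\sigma$,
\[
|\Psi(b+iv)|\le C(1+ca\eps^2v^2)^{-b/(a\eps^2)}\le C(1+v^2)^{-3}.
\]
The range $|v|>\eps^{-2/5}$ therefore contributes $O(\eps^2e^{-b\xi})$ to each integral in (\ref{twoint}). Together with (\ref{central}), this proves the lemma.
\end{proof}

Set
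\[
Y_r(k)=\frac{\lambda_r^{(k)}-r-\mu_k}{\sigma_k},\qquad U=(\log L)^{3/4}.
\]
Note that $e^{2U}=L^{o(1)}$, while $e^{-cU^{3/2}}$ is negligible.

\begin{lemma}\label{one}
Fix $r$. Uniformly for $k\in I$ and $w\ge0$,
\begin{equation}\label{tails}
P(Y_r(k)>w)\le Ce^{-4w},\qquad P(Y_r(k)\le-w)\le Ce^{-c\min(w,U)^{3/2}} .
\end{equation}
Moreover, $\|Y_r(k)\|_4\le C$ and $|EY_r(k)-\alpha_r|\le C\eps_ke^{2U}$.
\end{lemma}

\begin{proof}
We again omit $k$. For real $\xi$ let $\mathcal N=\#\{i:Y_i>\xi\}$ and $\mathcal N_0=\#\{i:\A_i(0)>\xi\}$, and put $y_0=\lfloor\mu+\sigma\xi\rfloor+1$. By (\ref{kernel}), the kernel of the $k$th diagonal on $[y_0,\infty)$ is the square of the symmetric matrix $(g(y_0+i+j+1))_{i,j\ge0}$. This matrix has the same non-zero eigenvalues as the integral operator $H$ on $L^2(0,\infty)$ with kernel
\[
\sigma g(y_0+\lfloor\sigma u\rfloor+\lfloor\sigma v\rfloor+1).
\]
Similarly, the equal-time kernel (\ref{airy}) on $(\xi,\infty)$ is a translate of $H_0^2$, where $H_0$ has kernel $\Ai(\xi+u+v)$.

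By Lemma \ref{coeff} with $b=1$, and since $1/\sigma\le\eps$, the kernels of $H$ and $H_0$ are $O(e^{-\xi-u-v})$ and differ by $O(\eps e^{-\xi-u-v})$. The trace norm of a product is at most the product of the Hilbert--Schmidt norms, so $H^2-H_0^2$ has trace norm $O(\eps e^{-2\xi})$. By Lidskii's inequality, this also bounds the $\ell^1$ distance between the decreasing eigenvalue sequences of $H^2$ and $H_0^2$.

The number of points of a determinantal process with a Hermitian trace class kernel is distributed as a sum of independent Bernoulli variables whose means are the eigenvalues \cite{HKPV}. Hence there is a coupling with $E|\mathcal N-\mathcal N_0|\le C\eps e^{-2\xi}$. In particular,
\begin{equation}\label{rate}
|P(Y_r>\xi)-P(\A_r(0)>\xi)|\le C\eps e^{-2\xi}.
\end{equation}

Lemma \ref{coeff} with $b=2$ gives $E\mathcal N\le Ce^{-4\xi}$, which proves the first bound in (\ref{tails}). For $\xi=-w$, the classical asymptotics of $\Ai$ give $E\mathcal N_0\sim2w^{3/2}/3\pi$ as $w\to\infty$. If $w\le U$, then $E\mathcal N=E\mathcal N_0+o(1)$, and
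\[
P(Y_r\le-w)=P(\mathcal N<r)\le e^rEe^{-\mathcal N}\le e^{r-E\mathcal N/2}\le Ce^{-cw^{3/2}} .
\]
This proves the second bound. The same argument applies to $\A_r(0)$ for all $w\ge0$.

Since $Y_r\ge-L^2$ always, the event $Y_r\le-U$ makes a negligible contribution to every moment. The bound on $\|Y_r\|_4$ now follows from (\ref{tails}), and the estimate of the mean follows by integrating (\ref{rate}) over $\xi\ge-U$.
\end{proof}

For $r=1$ and diagonals with $tk$ near a fixed positive number, the following statement is due to Ferrari and Spohn \cite{FS}.

\begin{lemma}\label{conv}
Let $k_1,\ldots,k_p\in I$ depend on $t$ in such a way that $(k_i-k_1)/\ell_{k_1}\to u_i$, where the $u_i$ are distinct. Then the variables $Y_r(k_i)$ converge jointly in distribution to the $\A_r(u_i)$, and their covariances converge as well.
\end{lemma}

\begin{proof}
Put $\sigma=\sigma_{k_1}$. By (\ref{slow}) we have $\sigma_{k_i}\sim\sigma$, and $t(k_i-k_{i'})/2=(u_i-u_{i'}+o(1))/\sigma$. Choose $b>0$ with $2b<|u_i-u_{i'}|$ for all $i\ne i'$, and insert Lemma \ref{coeff} into (\ref{kernel}). The sums become dominated Riemann sums with step $1/\sigma$. In the variables $\xi=(y-\mu_{k_i})/\sigma_{k_i}$, the kernel $\sigma K$ thus converges locally uniformly to (\ref{airy}) and is bounded by $Ce^{-b(\xi+\xi')}$.

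The joint generating function of the numbers of points in finitely many upper half-lines is given by a Fredholm series. By Hadamard's inequality its $j$th term is at most $C^jj^{j/2}/j!$ in modulus, so we may pass to the limit term by term. This gives convergence in distribution. The covariances converge because the fourth moments are bounded.
\end{proof}

To sum over all diagonals, we need a covariance bound that holds before the limit is taken.

\begin{lemma}\label{cov}
Fix $r,s$. If $k,l\in I$ and $|k-l|\ge\ell_k+\ell_l$, then
\[
0\le\Cov(Y_r(k),Y_s(l))\le CR^{-3/4},\qquad R=\frac{(k-l)^2}{\ell_k\ell_l}.
\]
\end{lemma}

\begin{proof}
Assume that $\delta=k-l>0$. We first consider the linear statistics $X_k=\sum_{i\ge1}e^{Y_i(k)}$. They are square integrable by (\ref{tails}), since $X_k\le e^{Y_1(k)}/(1-e^{-1/\sigma_k})$.

Let $f_k(y)=e^{(y-\mu_k)/\sigma_k}$. Lemma \ref{coeff}, with $b=1/4$ and with $b=1$, gives $\sum_yf_k(y)g_k(y)^2\le C/\sigma_k$. By the Cauchy--Schwarz inequality, for $j\ge1$ and $j'\le0$,
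\[
\sum_yf_k(y)|g_k(y+j)g_k(y+j')|\le\frac C{\sigma_k}e^{-(j+j')/(2\sigma_k)}\le\frac C{\sigma_k}e^{(j-j')/(2\sigma_k)} .
\]
Also $1/(2\sigma_k)+1/(2\sigma_l)=t(\ell_k+\ell_l)/4\le t\delta/4$. Hence (\ref{kernel}) yields
\begin{align*}
\Cov(X_k,X_l)&=-\sum_{y,y'}f_k(y)f_l(y')K(k,y;l,y')K(l,y';k,y)\\
&\le\frac C{\sigma_k\sigma_l}\sum_{j\ge1,\ j'\le0}e^{-t\delta(j-j')/4}
\le\frac C{\sigma_k\sigma_lt^2\delta^2}\le\frac CR .
\end{align*}

Now put $w=\frac18\log R$ and $\tilde Y_r(k)=\max(Y_r(k),-w)$. The functions $e^wX_k\pm\tilde Y_r(k)$ are increasing. By Lemma \ref{assoc}(i),
\[
\Cov(\tilde Y_r(k),\tilde Y_s(l))\le Ce^{2w}/R=CR^{-3/4}.
\]
Since $4\le R\le L^3$, Lemma \ref{one} gives
\[
\|Y_r(k)-\tilde Y_r(k)\|_2\le\|Y_r(k)\|_4\,P(Y_r(k)\le-w)^{1/4}\le CR^{-3/4}.
\]
The same holds for $Y_s(l)$, so the truncation may be removed. The lower bound is the FKG inequality.
\end{proof}

For $0<x\le\infty$ define
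\[
S_r(x)=\sum_{0\le k\le xL}\lambda_r^{(k)},\qquad
T_r(x)=\sum_{k\in I,\ k\le xL}\lambda_r^{(k)} .
\]

\begin{lemma}\label{sums}
The functions $\gamma_{rs}$ are integrable, and every finite principal submatrix of $(D_{rs})$ is positive definite. For fixed $r,s,x,x'$,
\begin{gather}
\|S_r(x)-T_r(x)\|_2=O(L^{11/10}\log L),\label{rem}\\
ET_r(x)=\beta(x)L^2+\alpha_r\kappa(x)L^{4/3}+O(L^{11/10}\log L),\label{mean}\\
L^{-7/3}\Cov(T_r(x),T_s(x'))\to2D_{rs}\kappa(\min(x,x')).\label{var}
\end{gather}
\end{lemma}

\begin{proof}
The terms with $k<\min I$ add up to at most $CL^{1/10}\omega_{1,1}$. Those with $k>k_*=\max I$ add up to at most $\lambda_1^{(k_*)}$ times the length of the first row. Lemma \ref{one} gives $\|\lambda_1^{(k_*)}\|_4=O(L^{1/10})$, so (\ref{rem}) follows from (\ref{top}).

The functions $\mu_k$ and $\sigma_k$ decrease in $k$. Comparison with their integrals gives
\begin{equation}\label{riemann}
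\begin{split}
\sum_{k\in I,\,k\le xL}\mu_k&=\beta(x)L^2+O(L^{11/10}\log L),\\
\sum_{k\in I,\,k\le xL}\sigma_k&=\kappa(x)L^{4/3}+O(L^{31/30}).
\end{split}
\end{equation}
Since $\sum_{k\in I}\sigma_k\eps_k=\sum_{k\in I}(1-a_k)^{-1}=O(L\log L)$, Lemma \ref{one} implies (\ref{mean}).

Let $1\le A\le L^{1/50}$. Call a pair $k,l\in I$ \emph{far} if $|k-l|\ge A(\ell_k+\ell_l)$, and \emph{near} otherwise. For a far pair, Lemma \ref{cov} gives
\[
\Cov(\lambda_r^{(k)},\lambda_s^{(l)})\le C(\sigma_k\sigma_l)^{1/4}\Big(\frac L{|k-l|}\Big)^{3/2}
\le C(\sigma_k^{1/2}+\sigma_l^{1/2})\Big(\frac L{|k-l|}\Big)^{3/2}.
\]
Therefore
\begin{equation}\label{far}
\sum_{\rm far}\Cov(\lambda_r^{(k)},\lambda_s^{(l)})\le C\sum_{k\in I}\frac{\sigma_k^{1/2}L^{3/2}}{(A\ell_k)^{1/2}}
\le CA^{-1/2}L\sum_{k\in I}\sigma_k\le CA^{-1/2}L^{7/3}.
\end{equation}

Now fix $A$. Suppose that $k\in I\cap[0,\min(x,x')L]$ is at distance more than $3A\ell_k$ from both ends of this interval. By (\ref{slow}), Lemma \ref{conv} and bounded convergence,
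\[
\sum_{l\ {\rm near}\ k}\Cov(\lambda_r^{(k)},\lambda_s^{(l)})=\sigma_k^2\ell_k\left(\int_{-2A}^{2A}\gamma_{rs}(u)\,du+o(1)\right).
\]
This is uniform in $k$, because Lemma \ref{conv} applies to every choice of $k=k(t)$. In each remaining near pair that occurs in (\ref{var}), both indices are within $O(A\ell_{k'})$ of an end $k'$ of the interval. These pairs contribute $O(A^2\ell_{k'}^2\sigma_{k'}^2)=O(A^2L^2)$. Lemmas \ref{conv} and \ref{cov} also show that $0\le\gamma_{rs}(u)\le C(1+|u|)^{-3/2}$. Using $\sigma_k^2\ell_k=2L\sigma_k$ and (\ref{riemann}), and then letting $A\to\infty$, we obtain (\ref{var}).

It remains to prove positivity. Let $(u_s)$ be a finitely supported real sequence with some $u_r\ne0$. By stationarity,
\[
\sum_{s,s'}u_su_{s'}D_{ss'}=\lim_{p\to\infty}\frac1p\Var\Big(\sum_su_s\int_0^p\A_s(w)\,dw\Big).
\]
We use the Brownian Gibbs property \cite{CH}: given everything else, the curve $(\A_r(w)-w^2)/\sqrt2$ on a bounded interval is a Brownian bridge, conditioned on the event of positive probability that it avoids the neighbouring curves. Condition on all curves other than $\A_r$, and on $\A_r$ outside $\bigcup_{i=0}^{p-1}(i,i+1)$. The integrals of $\A_r$ over these $p$ intervals are then independent and non-degenerate. By stationarity their conditional variances have a common expectation $d>0$, which does not depend on $p$. The limit is therefore at least $du_r^2$.
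\end{proof}

Fix finitely many pairs $(r_i,x_i)$ and put
\[
Z_i=\frac{S_{r_i}(x_i)-\beta(x_i)L^2-\alpha_{r_i}\kappa(x_i)L^{4/3}}{L^{7/6}},\qquad
\varphi(u,v)=Ee^{i\langle u,Z\rangle+ivW}.
\]
Let $\Theta_t$ be the covariance matrix of the variables $L^{-7/6}T_{r_i}(x_i)$. Its limit $\Theta$ is given by (\ref{var}). For the local theorem it is important that the next error term is a power of $L$.

\begin{lemma}\label{char}
Uniformly for real $u$ and $v$,
\[
\varphi(u,v)=e^{-\langle u,\Theta_tu\rangle/2}\,Ee^{ivW}+O\big((1+|u|+|v|)^3L^{-1/100}\big).
\]
\end{lemma}

\begin{proof}
Put $Z_i'=L^{-7/6}(T_{r_i}(x_i)-ET_{r_i}(x_i))$. By (\ref{rem}) and (\ref{mean}), $\|Z_i-Z_i'\|_2=O(L^{-1/15}\log L)$. We may therefore replace $Z$ by $Z'$.

We first separate $W$. Let $z=L^{-1/30}$ and $t'=t-zt^2$, so that $1/t'=L+O(1)$. We have $T_r(\infty)\le S_r(\infty)$, and the definition of $S_r(\infty)$ does not involve $t$. Thus (\ref{rem}) and (\ref{mean}), applied at $t$ and at $t'$, show that
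\[
E_{t'}T_r(\infty)-E_tT_r(\infty)\le E_{t'}S_r(\infty)-E_tT_r(\infty)=O(L^{11/10}\log L).
\]
Since $0\le\Cov(T_r(x),W)\le\Cov(T_r(\infty),W)$, Lemma \ref{assoc}(iii) gives $\Cov(Z_i',W)=O(L^{-1/30}\log L)$. By Lemma \ref{assoc}(ii), it now suffices to treat $v=0$.

Divide $I$ into consecutive blocks such that the sum of $\sigma_k$ over each block lies between $L^{21/20}$ and $2L^{21/20}$; the last sum may be smaller. This is possible because $\sigma_k\le L$. There are $O(L^{1/3-1/20})$ blocks. Write $\langle u,Z'\rangle=\sum_jV_j$, where $V_j$ is the centered contribution of the $j$th block.

Take $A=L^{1/50}$ in the definition of near and far pairs. By (\ref{slow}), the near pairs that straddle a given boundary between blocks have total covariance $O(A^2L^2)$. Together with (\ref{far}), this gives
\[
\sum_{k,l\ \text{in different blocks}}\Cov(\lambda_r^{(k)},\lambda_s^{(l)})
\le C(A^2L^{-1/20}+A^{-1/2})L^{7/3}\le CL^{7/3-1/100}.
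\]
Hence $\sum_j\Var V_j=\langle u,\Theta_tu\rangle+O(|u|^2L^{-1/100})$. Splitting off one block at a time by Lemma \ref{assoc}(ii), we also find that
\[
Ee^{i\langle u,Z'\rangle}=\prod_jEe^{iV_j}+O(|u|^2L^{-1/100}).
\]
Finally, $\|V_j\|_3\le C|u|L^{21/20-7/6}$ by Lemma \ref{one} and Minkowski's inequality. Taylor's formula now gives
\[
\Big|\prod_jEe^{iV_j}-\prod_je^{-\Var V_j/2}\Big|\le C\sum_jE|V_j|^3\le C|u|^3L^{-1/15}.\qedhere
\]
\end{proof}

The last lemma of this section will allow us to fix the size of $\omega$. Let $\omega^+=(\omega_{i,j})_{j\ge i}$ be the upper half of $\omega$, including the diagonal. The variables $S_r(x)$ and $Y_r(k)$ are functions of $\omega^+$.

\begin{lemma}\label{half}
For every complex square integrable function $G$ of $\omega^+$,
\[
|E(Ge^{ivW})|\le C\|G\|_2\,e^{-c|v|}\qquad(|v|\le\pi L^2).
\]
\end{lemma}

\begin{proof}
Put $\phi=t^2v$. Let $V^-$ be the sum of the entries below the diagonal plus half the trace. Then $|\omega|-V^-$ is a function of $\omega^+$, so
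\[
|E(Ge^{ivW})|\le\|G\|_2\|\psi\|_2,\qquad\psi=E(e^{i\phi V^-}\mid\omega^+).
\]
Given $\lambda^{(0)}=\lambda$, the two halves of $\omega$ are independent, and each is an interlacing chain from $\lambda$ to the empty partition. By the branching rule for Schur functions \cite[Chapter I]{Mac}, the sum of $e^{-wV^-}$ over such chains is
\[
s_\lambda[w]:=s_\lambda(e^{-w/2},e^{-3w/2},\ldots).
\]
Hence $P(\lambda^{(0)}=\lambda)=s_\lambda[t]^2/M(q)$ and $\psi=s_\lambda[t-i\phi]/s_\lambda[t]$. The Cauchy identity gives
\[
E|\psi|^2=\frac1{M(q)}\sum_\lambda s_\lambda[t-i\phi]\,s_\lambda[t+i\phi]
=\prod_{j,j'\ge1}\frac{1-q^{j+j'-1}}{1-q^{j+j'-1}e^{i\phi(j-j')}} .
\]
Expand the logarithm of each factor and take real parts. All terms are non-positive, so we may keep only the first term of each expansion:
\[
\log E|\psi|^2\le-\frac q{(1-q)^2}+\frac q{(1-q)^2+4q\sin^2(\phi/2)}\le-c\min(L^2,v^2).
\]
For $1\le|v|\le\pi L^2$, the minimum is at least $|v|/\pi$.
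\end{proof}

\section{Proof of the Main Results}

From now on $L$ is given by (\ref{Ln}), so that $W=t^2(|\omega|-n)$. The measure $P_t$ conditioned on $|\omega|=n$ is $\mathbb P_n$. Fourier inversion gives
\begin{equation}\label{invert}
P_t(|\omega|=n)\,\mathbb E_nG=\frac1{2\pi L^2}\int_{-\pi L^2}^{\pi L^2}E(Ge^{ivW})\,dv .
\end{equation}
For $G=1$, it follows from (\ref{W}), Lemma \ref{half} and dominated convergence that
\begin{equation}\label{size}
P_t(|\omega|=n)\sim\frac\Lambda{2\pi L^2},\qquad\Lambda=\int_{-\infty}^\infty e^{-3\zeta(3)v^2}dv .
\end{equation}

The map $\omega\mapsto\omega'$, where $\omega'_{r,i}=\#\{j:\omega_{i,j}\ge r\}$, permutes the axes of the three-dimensional diagram. It is a bijection of the plane partitions of $n$, and
\begin{equation}\label{axes}
N_r(x)=\sum_{i\le xL}\omega'_{r,i}.
\end{equation}
In particular, the number of parts has the same distribution under $\mathbb P_n$ as the sum $S=S_1(\infty)$ of the first row.

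To prove Theorem \ref{main}, define $\varphi$ using the single pair $(r,x)=(1,\infty)$, so that $\Theta=2\kappa D_{11}$. Put $z=(m-4\zeta(2)L^2-\alpha_1\kappa L^{4/3})/L^{7/6}$. Then
\begin{equation}\label{split}
4\pi^2L^{19/6}P_t(S=m,\,|\omega|=n)
=\int_{-\pi L^{7/6}}^{\pi L^{7/6}}\int_{-\pi L^2}^{\pi L^2}\varphi(u,v)e^{-iuz}\,dv\,du=J_1+J_2+J_3 .
\end{equation}
Here, with $\eta=1/1000$, the three terms are the integrals over the regions
\[
\{|u|,|v|\le L^\eta\},\qquad\{|v|>L^\eta\},\qquad\{|v|\le L^\eta<|u|\},
\]
respectively.

\subsection{Asymptotic estimates for $J_1$ and $J_2$.}

The error term in Lemma \ref{char} contributes $O(L^{5\eta-1/100})=o(1)$ to $J_1$. The main term factors into two integrals. Since $\Theta_t\to\Theta>0$ and $|Ee^{ivW}|\le Ce^{-c|v|}$, dominated convergence gives
\begin{equation}\label{J1}
J_1=\Lambda\sqrt{2\pi/\Theta}\;e^{-z^2/(2\Theta)}+o(1),
\end{equation}
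uniformly in $z$. Lemma \ref{half} with $G=e^{iuZ}$ gives
\begin{equation}\label{J2}
|J_2|\le CL^{7/6}e^{-cL^\eta}.
\end{equation}

\subsection{An asymptotic estimate for $J_3$.}

The difference $|\omega|-S$ is determined by the rows after the first. Thus $\varphi(u,v)=E(Ge^{i\theta S})$, where $G$ is a function of those rows with $|G|=1$, and $\theta=uL^{-7/6}+vL^{-2}$. We shall show that every such expectation is negligible, uniformly for
\begin{equation}\label{range}
\tfrac12L^{\eta-7/6}\le\theta\le\pi .
\end{equation}
By periodicity and complex conjugation, this implies that $J_3$ is negligible. As is usual in local limit theorems for Gibbs measures \cite{DT}, we condition so as to obtain many independent summands.

Let $h_k=\omega_{1,k+1}=\lambda_1^{(k)}$ and $d_k=h_{k-1}-h_k\ge0$, so that $S=\sum_{k\ge1}kd_k$. Moving one unit from $d_k$ to $d_{k'}$, where $k'>k$, raises $h_k,\ldots,h_{k'-1}$ by one. The result is always a plane partition, and $S$ increases by $k'-k$.

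Let $p$ be an integer, chosen below, with $\frac12L^{2/5}\le p\le L^{2/3}$. Place at least $cL/p$ consecutive \emph{windows} $(k_0,k_0+3p]$, with integer endpoints, in $[L,2L]$. Condition on all rows after the first, and on every $h_k$ whose index is not strictly between the endpoints of a window. The vectors $d=(d_k)_{k_0<k\le k_0+3p}$ of the different windows are then independent. Each has a law of the form
\[
\nu(d)={\rm const}\cdot q^{s(d)},\qquad s(d)=\sum_{k_0<k\le k_0+3p}kd_k,
\]
on a finite set that is closed under moving units to the right within the window. Therefore
\begin{equation}\label{prod}
|E(Ge^{i\theta S})|\le E\prod_{\rm windows}|\hat\nu|,\qquad\hat\nu=\sum_d\nu(d)e^{i\theta s(d)}.
\end{equation}

We bound $|\hat\nu|$ by comparing pairs of vectors. If $\rho(d,d')\ge0$ and both marginals of $\rho$ are at most $B\nu$, then
\begin{equation}\label{overlap}
1-|\hat\nu|\ge\frac1{4B}\sum_{d,d'}\rho(d,d')\big[1-\cos\theta(s(d')-s(d))\big].
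\end{equation}
Indeed, write $\hat\nu=|\hat\nu|\chi$ with $|\chi|=1$. Then $\sum_d\nu(d)|e^{i\theta s(d)}-\chi|^2=2(1-|\hat\nu|)$, and (\ref{overlap}) follows by summing
\[
|e^{i\theta s(d)}-e^{i\theta s(d')}|^2\le2|e^{i\theta s(d)}-\chi|^2+2|e^{i\theta s(d')}-\chi|^2
\]
against $\rho$.

Put $\Delta=L^{1/3}\log^2L$. Call $d$ \emph{good} if $|h_k-\mu_k|\le\Delta$ for all $k\in[k_0,k_0+3p]$. On $[L,2L]$ we have $\sigma_k\asymp L^{1/3}$, so by (\ref{tails}) the probability that $d$ is not good is negligible. By Markov's inequality and a union bound, outside an event of negligible probability every window satisfies $\nu({\rm good})\ge1/2$. We assume this from now on.

Let $X$ and $X'$ be the sums of the $d_k$ over the first and the last third of a window. On $[L,2L]$ we have $-d\mu_k/dk\asymp1$ and $d^2\mu_k/dk^2=O(t)$. Since $\Delta=o(p)$ and $tp^2\le\Delta$, every good vector satisfies
\begin{equation}\label{good}
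X\asymp p,\qquad X'\asymp p,\qquad|X-X'|\le C\Delta .
\end{equation}

\emph{Case 1: $L^{-2/5}<\theta\le\pi$.} Take $p=\lceil2L^{2/5}\rceil$ and $j=\lceil\pi/(2\theta)\rceil$. Then $j\le p$ and $\cos j\theta\le0$. The first non-zero coordinate of a good vector $d$ lies in the first third of the window. Move one unit from this coordinate $j$ places to the right, and call the result $d'$. Set $\rho(d,d')=\nu(d)$ for these pairs and $\rho=0$ for all others. Each $d'$ arises from at most $p$ vectors $d$, and $\nu(d)=q^{-j}\nu(d')$. Thus (\ref{overlap}) applies with $B=Cp$ and gives $|\hat\nu|\le1-c/p$. The product in (\ref{prod}) is at most $e^{-cL/p^2}\le e^{-cL^{1/5}}$.

\emph{Case 2: $\theta\le L^{-2/5}$.} Here we may have to move many units at once. Take
\[
p=\lfloor\min(L^{2/3},1/\theta)\rfloor,\qquad j=\lfloor\min(p/\Delta,1/(\theta p))\rfloor\ge1 .
\]
There are $b(y)=\binom{y+p-1}{p-1}$ vectors in $\mathbb Z_{\ge0}^p$ with sum $y$. We use the two steps of P\'olya's urn on such vectors. The first removes a unit from coordinate $k$ with probability $d_k/y$, and the second adds a unit to coordinate $k$ with probability $(d_k+1)/(y+p)$. They carry the uniform law on vectors with sum $y$ to the uniform laws on vectors with sums $y-1$ and $y+1$. To see this, note that the transition probabilities into any given vector add up to $(y-1+p)/y$ and $(y+1)/(y+p)$, respectively.

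Let $\Pi(d,d')$ be the transition probability for removing $j$ units from the first third of the window and adding $j$ units to the last third by these steps. Set $\rho(d,d')=\nu(d)\Pi(d,d')$ for good $d$, and $\rho=0$ otherwise. The first marginal of $\rho$ is at most $\nu$, and its total mass is at least $1/2$. If $\rho(d,d')>0$, then $d'$ lies in the support of $\nu$ and
\begin{equation}\label{shift}
jp\le s(d')-s(d)\le3jp\le3\min(L,1/\theta).
\end{equation}
In particular, $\nu(d)\le e^3\nu(d')$.

The vector $d'$ determines the sums $X,X'$ and the middle third of $d$. If it can be reached from a good vector, then (\ref{good}) and the inequalities $j\le p/\Delta\le\Delta$ give
\begin{align*}
\sum_d\Pi(d,d')&\le\frac{b(X)b(X')}{b(X-j)b(X'+j)}
=\prod_{i=1}^j\frac{1+(p-1)/(X-j+i)}{1+(p-1)/(X'+i)}\\
&\le e^{Cj\Delta/p}\le C .
\end{align*}
So the second marginal of $\rho$ is at most $C\nu$. By (\ref{overlap}) and (\ref{shift}), $1-|\hat\nu|\ge c(\theta jp)^2$.

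If $1/\theta\le L^{2/3}$, then $\theta jp\ge1/2$. Otherwise $\theta jp\ge c\min(1,\theta L/\log^2L)$. In both cases (\ref{range}) implies that
\[
1-|\hat\nu|\ge cL^{2\eta-1/3}/\log^4L .
\]
There are at least $cL^{1/3}$ windows, so the product in (\ref{prod}) is at most $\exp\{-cL^{2\eta}/\log^4L\}$.

In both cases (\ref{prod}) is negligible. Hence $J_3=o(1)$, uniformly in $m$.

\subsection{Final estimates: passage to the uniform measure.}

Substituting (\ref{J1}), (\ref{J2}) and $J_3=o(1)$ into (\ref{split}), and dividing by (\ref{size}), we obtain
\[
\frac{Q(n,m)}{Q(n)}=\mathbb P_n(S=m)=\frac{e^{-z^2/(2\Theta)}+o(1)}{\sqrt{2\pi\Theta}\,L^{7/6}},\qquad\Theta=2\kappa D_{11},
\]
uniformly in $m$. In view of (\ref{Ln}), this proves Theorem \ref{main}.

For Theorem \ref{joint}, take arbitrary pairs $(r_i,x_i)$ and put $G=e^{i\langle u,Z\rangle}$ in (\ref{invert}). By Lemma \ref{char} and (\ref{W}), the integrand tends to $\exp\{-\langle u,\Theta u\rangle/2-3\zeta(3)v^2\}$. By Lemma \ref{half} it is bounded by $Ce^{-c|v|}$. Hence
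\[
\mathbb E_ne^{i\langle u,Z\rangle}\to e^{-\langle u,\Theta u\rangle/2}.
\]
Under $P_t$, the pair $(Z_i,W)$ converges to a pair of independent centered normal variables, and $\|Z_i\|_2\le C$. Thus $E(Z_ie^{ivW})\to0$ for every $v$, and the same argument with $G=Z_i$ gives $\mathbb E_nZ_i\to0$.

By (\ref{axes}), $N_r(x)$ differs from the value of $S_r(x)$ at $\omega'$ by at most $r\omega'_{1,1}$. From (\ref{invert}), (\ref{size}), Lemma \ref{half} and (\ref{top}) we have
\[
\mathbb E_n\omega_{1,1}\le C\|\omega_{1,1}\|_2=o(L^{7/6}).
\]
This proves Theorem \ref{joint}.

The same conditioning argument carries the local result of \cite{FS} over to plane partitions of fixed size.

\begin{corollary}
Fix $x>0$ and let $k(u)=\lfloor xL+u\ell_{xL}\rfloor$. Under $\mathbb P_n$, the finite-dimensional distributions of $(Y_r(k(u)))_{r\ge1,\,u\in\mathbb R}$ converge to those of the Airy line ensemble.
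\end{corollary}

\begin{proof}
Fix $r$, $u$ and $0<z\le1$, and put $k=k(u)$ and $Y=Y_r(k)$. Replacing $t$ by $t-zt^2$, with $k$ unchanged, alters $\mu_k$ by $O(1)$ and $\sigma_k$ by a factor $1+o(1)$. By Lemma \ref{one}, both $E_tY$ and $E_{t-zt^2}Y$ tend to $\alpha_r$. Lemma \ref{assoc}(iii) gives $\limsup\Cov(Y,W)\le Cz$. Since $z$ is arbitrary, $\Cov(Y,W)\to0$.

Now let $X$ be a fixed real linear combination of such variables. By Lemma \ref{assoc}(ii), $Ee^{iX+ivW}-Ee^{iX}Ee^{ivW}\to0$ for every $v$. Hence (\ref{invert}), (\ref{size}) and Lemma \ref{half} give $\mathbb E_ne^{iX}-E_te^{iX}\to0$. The assertion follows from Lemma \ref{conv} and the stationarity of the Airy line ensemble.
\end{proof}

\end{document}
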